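\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]

\title{The Polychromatic Number of Plane Graphs with Large Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p(g)$ be the largest $k$ such that every plane graph with at least $g$ vertices on each face has a vertex $k$-coloring in which each face sees all $k$ colors. We show that $p(g)=\lfloor (3g-1)/4\rfloor$ for every $g\geq 228$, and for every $g\geq 8$ which is congruent to $0$ or $1$ modulo $4$. This solves, for all but finitely many $g$, a problem of Alon, Berke, Buchin, Buchin, Csorba, Shannigrahi, Speckmann and Zumstein [Discrete Comput.\ Geom., 2009], who proved that $\lfloor (3g-5)/4\rfloor\leq p(g)\leq\lfloor (3g+1)/4\rfloor$ and asked for the exact value.

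\paragraph{Keywords:} Polychromatic coloring, Plane graphs, Face-hitting sets, Edge covers.
\\ \noindent
\textbf{2020 AMS Subject Classification} 05C15, 05C10.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and loopless, and may have parallel edges. The \emph{size} of a face of a plane graph is the number of distinct vertices on its boundary. A vertex coloring with $k$ colors, not necessarily proper, is \emph{polychromatic} if every face, including the outer one, sees all $k$ colors. Such a coloring is a partition of the vertices into $k$ face-hitting sets. The \emph{polychromatic number} of a plane graph is the largest $k$ for which it has a polychromatic $k$-coloring. We write $p(g)$ for the smallest polychromatic number of a plane graph whose faces all have size at least $g$.

Alon et al.~\cite{alon} proved in 2009 that $p(1)=p(2)=1$, that $p(3)=p(4)=2$, and that
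\begin{equation}\label{eq:old}
\left\lfloor \frac{3g-5}{4}\right\rfloor\leq p(g)\leq\left\lfloor \frac{3g+1}{4}\right\rfloor \qquad\text{for } g\geq 3.
\end{equation}
They posed the problem of determining $p(g)$ exactly. The two bounds in~\eqref{eq:old} never coincide, and we know of no published improvement of either. We improve both.

\begin{theorem}\label{thm:upper}
For every $g\geq 3$, we have $p(g)\leq\lfloor (3g-1)/4\rfloor$.
\end{theorem}

\begin{theorem}\label{thm:main}
We have $p(g)=\lfloor (3g-1)/4\rfloor$ in each of the following cases:
\begin{enumerate}[(i)]
\item $g\equiv 0$ or $1\pmod 4$ and $g\geq 8$,
\item $g\equiv 2\pmod 4$ and $g\geq 54$,
\item $g\equiv 3\pmod 4$ and $g\geq 231$.
\end{enumerate}
In particular, the equality holds for every $g\geq 228$.
\end{theorem}

Theorem~\ref{thm:main} leaves out $69$ values of $g\geq5$. For each of them, Theorem~\ref{thm:upper} and~\eqref{eq:old} confine $p(g)$ to two consecutive integers.

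Our proof has some resemblance to the work of Francis, Illickan, Jose and Rajendraprasad~\cite{francis} on independent domination in triangulations. They also need a coloring in which prescribed sets of vertices see every color. They first exclude a configuration of three mutually adjacent vertices from a smallest counterexample. They then replace some vertices by edges, color the resulting multigraph, and let uncolored vertices pay for the remaining defects, with Euler's formula bounding the exceptions. Our proof has similar steps, with faces in place of neighborhoods. Their multigraph is colored by the Four Color Theorem. Since we have many colors, we use an edge coloring lemma at that point.

We borrow three ideas. The assignment of each vertex to at most two faces (Observation~\ref{obs:own}) is from Alon et al.~\cite{alon}. So is the use of a gadget which forces two vertices to get different colors, which they employed for $g=4$. Our edge coloring lemma (Lemma~\ref{lem:color}) is a variant, with nonuniform demands, of Gupta's bounds on the cover index~\cite{gupta}; see also Cao et al.~\cite{cao}. We prove it by recoloring along odd cycles in the manner of Goldberg~\cite{goldberg}.

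Polychromatic colorings arose in guarding problems, since guards placed on one color class watch every face. Fisk's proof~\cite{fisk} of the art gallery theorem is the best known example. Every plane graph with faces of size at least three has a polychromatic $2$-coloring. This follows from the Four Color Theorem, and Bose, Kirkpatrick and Li~\cite{bose} gave a proof which avoids it. More colors are possible in special classes. Hoffmann and Kriegel~\cite{hoffmann} obtained three colors for simple $2$-connected bipartite plane graphs, and Horev et al.~\cite{horev} obtained four for simple cubic bipartite ones. Recent work concerns $2$-colorings whose classes have similar sizes~\cite{loyola}. The survey by Czap and Jendrol'~\cite{czap} covers this and other facial constraints.

\subsection{Terminology and notation}

Throughout, $k=\lfloor (3g-1)/4\rfloor$ and $\sigma=g-k=\lfloor g/4\rfloor+1$. Thus $k$ equals $3\sigma-4$, $3\sigma-3$, $3\sigma-2$ or $3\sigma-1$ according as $g$ is $0$, $1$, $2$ or $3$ modulo $4$.

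A \emph{system} consists of a finite set of vertices and a finite family of its subsets, called \emph{cells}, such that the vertex--cell incidence graph is planar. Each cell $f$ has an integer \emph{demand} $r(f)\leq k$. A $k$-coloring of the vertices is \emph{valid} if each cell $f$ sees at least $r(f)$ colors. A cell is \emph{full} if it has $g$ vertices and demand $k$. A \emph{trio} is a set of three full cells. In an \emph{ownership}, each cell \emph{owns} some of its vertices, and no vertex has more than two owners. A set of vertices is \emph{rainbow} if its colors are pairwise distinct.

\section{Proof of Theorem~\ref{thm:upper}}

If $g\equiv 2$ or $3\pmod 4$, the statement is the upper bound in~\eqref{eq:old}. So let $g\in\{4t,4t+1\}$ with $t\geq1$. Since color classes can be merged, it suffices to construct a graph with no polychromatic $(k+1)$-coloring.

Take disjoint paths $P_1$, $P_2$ and $P_3$ on $2t$, $2t$ and $g-2t$ vertices. Join their first vertices by a triangle, and their last vertices by another triangle. This subdivided prism has three \emph{side faces}, one for each pair of paths. Fix an edge $xy$ of $P_1$, and modify the side face between $P_1$ and $P_2$ as follows. If $g=4t$, draw in it a new edge $e$ parallel to $xy$. If $g=4t+1$, draw in it a path $xsy$ through a new vertex $s$, and put $e=xs$. This cuts off a face of size two or three incident to $e$, which we make the outer face. Call the result a \emph{gadget}.

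A gadget has $2(k+1)$ vertices. Its three side faces have size $g$, and no vertex lies on all of them. Hence, if each side face sees $k+1$ colors, then every color class consists of exactly two vertices. Neither end of $e$ lies on the side face between $P_2$ and $P_3$. So the ends of $e$ have different colors.

Now take a wheel whose rim is a $g$-cycle bounding the outer face. For each spoke, draw a gadget in the triangle to its left, identifying $e$ with the spoke. Split every face of size less than $g$ by a path with $g$ new internal vertices. The smallest face of the resulting graph has size $g$. In a polychromatic $(k+1)$-coloring, every rim vertex would differ in color from the hub. The outer face would then miss the color of the hub, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:main}}

Given a plane graph with faces of size at least $g$, we choose $g$ vertices on each face and obtain a system of full cells. By Theorem~\ref{thm:upper}, it suffices to find a valid coloring of every such system. We will choose an ownership (Observation~\ref{obs:own}) and view a vertex with two owners as an edge between them. Coloring these edges succeeds unless some trio owns too few vertices (Lemma~\ref{lem:color}). In case (i), we color such trios directly, using Observation~\ref{obs:three}. In cases (ii) and (iii), we remove them by induction (Lemma~\ref{lem:dense}). The removal may create cells of size three, which need a separate repair step (Lemma~\ref{lem:repair}). We begin with the two observations.

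\begin{observation}\label{obs:own}
Suppose each cell $f$ of a system is given an integer $b(f)$ with $0\leq b(f)\leq |f|$, and $b(f)\leq |f|-2$ for all cells but at most one. Then there is an ownership in which each cell $f$ owns exactly $b(f)$ vertices.
\end{observation}

\begin{proof}
Let $S$ be a nonempty set of cells, and let $d_S(x)$ be the number of cells of $S$ containing the vertex $x$. Suppose $m$ vertices have $d_S(x)\geq3$. If $m>0$, then by Euler's formula they have at most $2(|S|+m)-4$ incidences with $S$. So in all cases $\sum_x\max\{d_S(x)-2,0\}\leq 2|S|-2$, and therefore
\[
\sum_x\min\{d_S(x),2\}\geq\sum_{f\in S}|f|-2|S|+2\geq\sum_{f\in S}b(f).
\]
Consider the network with capacity $b(f)$ from the source to each cell $f$, capacity $1$ from a cell to each of its vertices, and capacity $2$ from each vertex to the sink. The inequality shows that every cut has capacity at least $\sum_f b(f)$. An integral maximum flow gives the ownership.
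\end{proof}

Given three sets $A,B,C$, we call an element a \emph{single}, a \emph{double} or a \emph{pole} if it lies in exactly one, two or three of them. An \emph{$AB$-double} is a double in $A\cap B$.

\begin{observation}\label{obs:three}
Suppose $|A\cup B\cup C|+|A\cap B\cap C|=2m$, and the numbers $y_A=|A|-m$, $y_B=|B|-m$ and $y_C=|C|-m$ are nonnegative. Then $A\cup B\cup C$ has a partition into $m$ classes, each meeting all three sets, of the following form. Each pole is a class. Each single of $A$ is paired with a $BC$-double, and exactly $y_A$ pairs consist of an $AB$-double and an $AC$-double; likewise for $B$ and $C$. Every collection of disjoint pairs of these types within these quotas extends to such a partition.
\end{observation}

\begin{proof}
Let $s_A$ be the number of singles in $A$, and let $m_{BC}$ be the number of $BC$-doubles. Then $|B|+|C|=2m-s_A+m_{BC}$, that is, $m_{BC}=s_A+y_B+y_C$. So the quotas use up the doubles exactly. If there are $q$ poles, then there are $2m-2q$ other elements, and hence $m$ classes.
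\end{proof}

The next lemma does not use planarity.

\begin{lemma}\label{lem:color}
Let $k\geq2$, and consider an ownership in which each cell $f$ owns $b(f)\geq r(f)$ vertices. Suppose that
\begin{enumerate}[(a)]
\item every cell $f$ has \emph{slack} $b(f)+k-2r(f)$ at least $(k-1)/5$, and
\item any three cells $f_1,f_2,f_3$ together own at least $r(f_1)+r(f_2)+r(f_3)-k$ distinct vertices.
\end{enumerate}
Then there is a $k$-coloring in which each cell $f$ sees at least $r(f)$ colors on the vertices it owns.
\end{lemma}

\begin{proof}
Let $D$ be the graph which has a node for each cell and, for each vertex with two owners, an edge joining them. If a cell $v$ is the only owner of $h(v)$ vertices, we leave these uncolored and use them at the end to supply missing colors. So it suffices to color the edges of $D$ such that each node $v$ sees at least $\rho(v)=r(v)-h(v)$ colors. Note that $\rho(v)\leq\min\{k,d_D(v)\}$.

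Put $\omega(v)=d_D(v)+k-2\rho(v)$, which is the slack of $v$ plus $h(v)$. We extend $\omega$, $b$ and $h$ to sets by summation. A set $T$ of three nodes owns $(b(T)+h(T)+\partial(T))/2$ vertices, where $\partial(T)$ is the number of edges leaving $T$. Hence (a) and (b) give
\begin{equation}\label{eq:omega}
\omega(v)\geq\frac{k-1}{5}>0\qquad\text{and}\qquad \omega(T)+\partial(T)\geq k.
\end{equation}

Suppose the required edge coloring does not exist. Lowering $\rho$ preserves~\eqref{eq:omega}, so we lower its positive values one unit at a time for as long as no coloring exists. Then there is a \emph{near coloring}, in which one node $u$, the \emph{defect}, sees $\rho(u)-1$ colors and all other nodes are satisfied.

In any near coloring, some color $\alpha$ is missing at the defect $u$ and some color $\beta$ is repeated there. For any such $\alpha$ and $\beta$, let $C(\alpha,\beta)$ be the component containing $u$ of the subgraph formed by these two colors. A connected graph other than an odd cycle has a $2$-edge-coloring in which every node of degree at least two sees both colors~\cite[Lemma~6.1.1]{bondy}. Such a recoloring would satisfy all nodes. So $C=C(\alpha,\beta)$ is an odd cycle. In particular, no color appears three times at the defect.

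For any node $v$ of $C$, we can recolor $C$ so that $v$ misses $\alpha$ and its other nodes see both $\alpha$ and $\beta$. Then $v$ must be the defect. We call this \emph{moving the defect} to $v$. It follows that in the original coloring each node $v\neq u$ of $C$ sees exactly $\rho(v)$ colors, sees each of $\alpha$ and $\beta$ once, and sees no color three times. Call a color \emph{loose} at a node if it appears there zero times or twice. Each node $v$ of $C$ has exactly $\omega(v)$ loose colors outside $\{\alpha,\beta\}$. The colors $\alpha$ and $\beta$ are loose at $u$ and at no other node of $C$.

We also need a second operation. Given two colors, pair up edges of one color with edges of the other at each node, as far as possible. This splits the edges of these colors into alternating trails. Swapping the two colors on one trail changes the color counts only at its ends. No node sees fewer colors afterwards, since a node which saw both colors has a pair.

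\begin{claim}\label{cl:disjoint}
No color is loose at two nodes of $C$.
\end{claim}

Otherwise, over all near colorings and cycles $C=C(\alpha,\beta)$, choose a color $\gamma$ loose at two nodes $v$ and $v'$ of $C$ which are as close as possible on $C$. Then $\gamma\notin\{\alpha,\beta\}$.

Suppose $vv'$ is an edge of $C$. Move the defect to $v$, so that this edge has color $\beta$. If $\gamma$ is repeated at $v$, swap the colors on $C(\alpha,\gamma)$. That cycle avoids $v'$, because $\gamma$ is loose at $v'$. In either case $v$ now misses $\gamma$. Recoloring $vv'$ with $\gamma$ satisfies $v$. Now either $v'$ is also satisfied, or it is a defect at which $\gamma$ appears three times. Both are impossible.

So the shortest path on $C$ from $v$ to $v'$ has an internal node $z$. Let $\delta\notin\{\alpha,\beta\}$ be loose at $z$. By our choice, $\gamma$ is not loose at $z$, and $\delta$ is loose at neither $v$ nor $v'$. Exactly one $\gamma\delta$-trail has an end at $z$, and its other end is not $z$. By symmetry, we may assume that the other end is not $v$. Swapping this trail makes $\gamma$ loose at both $z$ and $v$, contrary to our choice. This proves the claim.

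By the claim, $\omega(V(C))+2\leq k$. So~\eqref{eq:omega} shows that every cycle $C(\alpha,\beta)$ is a triangle. Let $T=V(C)$.

\begin{claim}\label{cl:closed}
No edge leaving $T$ has a color which is loose at a node of $T$.
\end{claim}

This is clear for $\alpha$ and $\beta$. Let $T=\{u,v,v'\}$, let $\gamma\notin\{\alpha,\beta\}$ be loose at $u$, and move the defect to $u$. If $\gamma$ is missing at $u$, then the triangle $C(\gamma,\beta)$ provides a $\gamma$-edge $vv'$. This is the only $\gamma$-edge at $T$, and we are done. Otherwise, $C(\alpha,\gamma)$ is a triangle $uzz'$ in which $zz'$ has color $\alpha$. The only $\alpha$-edge at $v$ or $v'$ joins these two nodes. So $\{z,z'\}$ either equals $\{v,v'\}$, and we are done, or is disjoint from it. In the latter case, swapping the colors on $uzz'$ makes $\gamma$ missing at $u$ and changes no edge at $v$ or $v'$. Hence there is again a $\gamma$-edge $vv'$.

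In all cases we have shown the following, for any triangle of the form $C(\alpha,\beta)$. If a color is loose at one of its nodes, then the edges of that color at its other two nodes stay in the triangle. Apply this to both $uvv'$ and $uzz'$ in the remaining case. A color loose at $v$ or $v'$ has its unique edge at $u$ ending in $\{v,v'\}$. A color loose at $z$ or $z'$ has it ending in $\{z,z'\}$. Together with Claim~\ref{cl:disjoint}, this shows that the five nodes have pairwise disjoint sets of loose colors. So their values of $\omega$ add up to at most $k-2$, which contradicts~\eqref{eq:omega}. This proves the claim.

The edges leaving $T$ thus use at most $k-\omega(T)-2<\partial(T)$ colors. Some color $\varepsilon$ appears on two of them. Since $\varepsilon$ appears exactly once at each node of $T$, it appears on three of them. Pair up $\alpha$-edges and $\varepsilon$-edges at the nodes outside $T$, and follow the trails starting with these three edges. A trail can return to $T$ only through another of the three. So one of the trails, say that from $u$, ends outside $T$. Move the defect to $u$ and swap this trail. Now $\varepsilon$ is missing and $\beta$ is repeated at $u$. So the triangle $C(\varepsilon,\beta)$ has an $\varepsilon$-edge between the other two nodes of $T$. But their $\varepsilon$-edges still leave $T$, a contradiction.
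\end{proof}

\subsection{Case (i)}

Here $\sigma\geq3$, $5\leq k\leq3\sigma-3$ and $3(g-2)\geq4k-3$. Consider a system of full cells. By Observation~\ref{obs:own}, we can let every cell own $g-2$ vertices. Each slack is then $\sigma-2\geq(k-1)/5$.

Call a trio \emph{bad} if it owns fewer than $2k$ vertices. As $3(g-2)\geq4k-3$, a bad trio owns exactly $2k-1$ vertices, and at most one of these has only one owner in the trio. Any two of its cells own at least $2(g-2)-(2k-1)\geq3$ common vertices. These two facts show that bad trios are pairwise disjoint.

In a bad trio $T$, let $e(T)$ be the vertex with only one owner in $T$. If there is no such vertex, we create one by letting a cell of $T$ give up one vertex. We call the other $2k-2$ vertices owned by $T$ \emph{inner}. All remaining vertices in the cells of $T$, including $e(T)$, are \emph{outer} for $T$. Let $A,B,C$ be the sets owned by the cells of $T$. Each has at least $k$ vertices, and at most one has exactly $k$.

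Let $x\neq e(T)$ be outer and $x'$ be inner. Add $x$ to the set of one cell containing it, and apply Observation~\ref{obs:three} with $m=k$, pairing $x'$ with another double. Then $e(T)$, $x$ and $x'$ fall in different classes. We conclude the following.
\begin{itemize}
\item[$(*)$] Any assignment of distinct colors to $e(T)$, $x$ and $x'$ extends to the inner vertices so that the cells of $T$ see all colors.
\end{itemize}

Apply Lemma~\ref{lem:color} to the cells outside the bad trios. They own no inner vertex, so we can satisfy them while coloring exactly the vertices which are not inner for any bad trio. We now finish the bad trios by repeating the following two steps.

Suppose some unfinished trio $T$ has all its outer vertices colored. If one of them differs in color from $e(T)$, we use $(*)$. So assume they all have the same color. If every cell of $T$ contains an outer vertex, then this color is seen by all three cells. We obtain the other colors by applying Observation~\ref{obs:three} to the inner vertices, with $m=k-1$. Otherwise, some cell of $T$ contains an inner vertex which it does not own. Adding this vertex to the set of that cell creates a pole. We apply Observation~\ref{obs:three} with $m=k$, and name the colors so as to agree on $e(T)$.

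Suppose instead that every unfinished trio has an uncolored outer vertex. Such a vertex is inner for another unfinished trio. So there are distinct unfinished trios $T_1,\dots,T_j$, with $j\geq2$, and vertices $x_i$ which are outer for $T_i$ and inner for $T_{i+1}$, with indices taken modulo $j$. Since $k\geq5$, we can greedily color each $x_i$ differently from $e(T_i)$, $e(T_{i+1})$, $x_{i-1}$ and $x_{i+1}$. Then $(*)$, with $x=x_i$ and $x'=x_{i-1}$, finishes each $T_i$. This proves case (i).

\subsection{Cases (ii) and (iii)}

Put $\ell=2$ in case (ii) and $\ell=14$ in case (iii). Every full cell will own all but at most $\ell$ of its vertices. Put $R=3\ell+4$. In both cases,
\begin{equation}\label{eq:param}
\sigma\geq3\ell+8\qquad\text{and}\qquad 3\sigma-2\leq k\leq3\sigma-1.
\end{equation}
Call a system \emph{admissible} if each of its cells is full or is designated as one of the following.
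\begin{itemize}
\item A \emph{light cell} $f$, with $1\leq r(f)\leq R$ and $|f|\geq r(f)+2$.
\item A \emph{root} $f$, with $r(f)=|f|\leq R$. At most one root is allowed.
\item A \emph{$3$-cell} $f$, with $|f|=3$ and $r(f)=2$. These are allowed only in case (iii).
\end{itemize}
We prove that every admissible system has a valid coloring. Suppose not, and fix a counterexample $\mathcal S$ with the fewest full cells.

\begin{lemma}\label{lem:dense}
Every trio $\{a,b,c\}$ of $\mathcal S$ satisfies $|a\cup b\cup c|\geq2k+3\ell$.
\end{lemma}

The idea is that a trio with a smaller union cuts the plane into regions, which can be colored separately by induction. In one region we add a cell to limit the number of repeated colors on the vertices of the trio. We color that region first and the trio next. In every other region we add a root, which lets us match its coloring to the trio by permuting the colors.

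\begin{proof}
Suppose $|a\cup b\cup c|<2k+3\ell$. Let the sets $a,b,c$ have $n_1$ singles and $q$ poles. The incidence graph has no $K_{3,3}$, so $q\leq2$. Put $w=|a\cup b\cup c|+q-2k$. This is the number of vertices which we can discard before applying Observation~\ref{obs:three}. Counting the $3g$ incidences and using~\eqref{eq:param}, we get
\begin{equation}\label{eq:w}
2w=n_1+q+(3g-4k)\qquad\text{and}\qquad w\leq3\ell+1\leq\sigma-7.
\end{equation}
Here $3g-4k$ is $2$ in case (ii) and $1$ in case (iii). The number of $ab$-doubles is at least $2g-|a\cup b\cup c|-q=2\sigma-w\geq w+14$, and the same holds for the other two types.

Fix a plane drawing of the incidence graph. Let $M$ be the set of doubles and poles, and let $H$ be the subgraph induced by $M$ and the three nodes $a,b,c$. We call the faces of $H$ \emph{regions}.

\begin{claim}\label{cl:regions}
Every region is bounded by a $4$-cycle or a $6$-cycle, and at most two are bounded by $6$-cycles. Two regions share at most one vertex of $M$. No region has two poles on its boundary.
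\end{claim}

The graph $H$ is $2$-connected and bipartite with one part of size three, which gives the cycle lengths. Placing a new node in each of three hexagonal regions would give a plane $K_{3,3}$. If two regions shared $x,y\in M$, then a closed curve through these regions and through $x$ and $y$ would separate the connected graph $H-\{x,y\}$. Finally, joining two poles across a region would give a plane subdivision of $K_5$, whose other branch nodes are $a,b,c$. This proves the claim.

For a region $Q$, let $B(Q)$ be the set of vertices of $a\cup b\cup c$ in $Q$ or on its boundary. Let $n(Q)$ be the number of singles among them. Let $\mathcal S(Q)$ consist of the cells drawn in $Q$ and all vertices in $Q$ or on its boundary. We may add any one subset of $B(Q)$ to $\mathcal S(Q)$ as a new cell. To see that planarity is kept, delete everything beyond the boundary of $Q$, put there a new node adjacent to the whole boundary, and contract into it those of $a,b,c$ which are on the boundary. The resulting system has fewer full cells than $\mathcal S$. So it has a valid coloring whenever it is admissible.

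Let $Q_0$ be the region containing the root, or any region if there is no root. Put $B_0=B(Q_0)$. In each region $Q\neq Q_0$, we \emph{discard} $\lfloor n(Q)/2\rfloor$ singles, and we let $F(Q)$ be the rest of $B(Q)$. By~\eqref{eq:w}, $|F(Q)|\leq\lceil n_1/2\rceil+3\leq w+3\leq R$. So we can add $F(Q)$ to $\mathcal S(Q)$ as a root. By permuting colors, it follows that
\begin{equation}\label{eq:extend}
\text{every rainbow coloring of $F(Q)$ extends to a valid coloring of $\mathcal S(Q)$.}
\end{equation}
Let $w_0$ be $w$ minus the number of vertices discarded so far. Then
\begin{equation}\label{eq:w0}
2w_0\geq n(Q_0)+q+(3g-4k)\geq1.
\end{equation}

\begin{claim}\label{cl:outer}
There are a valid coloring $\phi$ of $\mathcal S(Q_0)$ and a set $F_0\subseteq B_0$ with $|B_0\setminus F_0|\leq w_0$, such that $F_0$ contains every pole of $B_0$ and sees every color seen by $B_0$. Moreover, $F_0$ is rainbow, except possibly for one monochromatic pair which meets all of $a,b,c$ and contains no pole.
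\end{claim}

Suppose $w_0\geq2$. By~\eqref{eq:w0}, $|B_0|-w_0\leq n(Q_0)+3-w_0\leq w_0+2\leq R$. If $|B_0|-w_0$ is positive, add $B_0$ to $\mathcal S(Q_0)$ as a light cell with this demand. Take a valid coloring $\phi$. Let $F_0$ contain one vertex of each color on $B_0$, including the pole if there is one.

Suppose $w_0=1$. By~\eqref{eq:w0}, $n(Q_0)+q\leq1$, with equality possible only in case (iii). We may assume that the single in $Q_0$, if any, lies in $a$. If $Q_0$ is hexagonal and has no pole, let $B'$ be $B_0$ without its $bc$-double; then $B'\subseteq a$. Otherwise let $B'=B_0$. In both cases $|B'|\leq2+n(Q_0)+q$. If $|B'|=3$, add $B'$ to $\mathcal S(Q_0)$ as a $3$-cell. Take a valid coloring $\phi$, which has at least $|B'|-1$ colors on $B'$. Let $F_0$ consist of $B_0\setminus B'$ and one vertex of each color on $B'$, again including the pole if there is one. This proves the claim.

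We discard the vertices of $B_0\setminus F_0$ as well; they keep their colors under $\phi$. Call a double \emph{critical} if it lies on $Q_0$, on a hexagonal region, or on a region which shares a double with $Q_0$. There are at most six critical doubles of each type. Indeed, at most two lie on hexagonal regions and at most two lie on $Q_0$. Each of the latter lies on one further region, which, if it is not hexagonal, has at most one more double, necessarily of the same type.

Discard non-critical doubles until exactly $w$ vertices have been discarded in total. The vertices retained in $a$, $b$ and $c$ satisfy Observation~\ref{obs:three} with $m=k$ and $y_a,y_b,y_c\geq\sigma-w\geq7$. In particular, at least $14$ doubles of each type are retained.

We start the partition with the exceptional pair of Claim~\ref{cl:outer}, if it exists. We pair every other retained critical $ab$-double with a non-critical $ca$-double. In the same way, we pair critical $bc$-doubles with non-critical $ab$-doubles, and critical $ca$-doubles with non-critical $bc$-doubles. This uses at most seven of each of the quotas $y_a,y_b,y_c$, so the partition can be completed. Apart from the exceptional pair, all retained singles, poles and critical doubles lie in different classes. Hence we can give the $k$ classes distinct colors which agree with $\phi$ on $F_0$. Now $a$, $b$ and $c$ see all colors.

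\begin{claim}
For each region $Q\neq Q_0$, the vertices of $F(Q)$ colored so far have distinct colors.
\end{claim}

Suppose $Q$ is hexagonal or shares a double with $Q_0$. Then all its doubles are critical, and at most one vertex of $F(Q)$ lies in $B_0$ by Claim~\ref{cl:regions}. The vertices of $F(Q)\setminus B_0$ are retained, and they lie in distinct classes which avoid $F_0$. As every color on $B_0$ appears on $F_0$, the claim holds for $Q$. Otherwise, $Q$ is bounded by a $4$-cycle which avoids, say, $c$. All colored vertices of $F(Q)$ are retained, and only a pole among them can lie in $c$. Every pair in our partition meets $c$, so $F(Q)$ contains no such pair. This proves the claim.

Each discarded non-critical double lies on two regions, both different from $Q_0$. Since $2R<k$, we can color these doubles one at a time, keeping every $F(Q)$ rainbow. Finally, we apply~\eqref{eq:extend} to every $Q\neq Q_0$. The systems $\mathcal S(Q)$ overlap only in $M$, so we obtain a valid coloring of $\mathcal S$, a contradiction.
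\end{proof}

We next apply Observation~\ref{obs:own} to the cells of $\mathcal S$ other than the $3$-cells. Each full cell gets $g-2$ vertices, and each light cell or root $f$ gets $r(f)$ vertices. The $3$-cells own nothing. In case (iii), the next lemma takes care of them.

\begin{lemma}\label{lem:repair}
In case (iii), each full cell can give up at most $12$ of its vertices so that the following holds. If some $k$-coloring meets the demand of every cell other than the $3$-cells on the vertices which that cell still owns, then $\mathcal S$ has a valid coloring.
\end{lemma}

\begin{proof}
Call two vertices \emph{mates} if they lie in a common $3$-cell. Replacing the node of each $3$-cell by a triangle on its vertices keeps the incidence graph planar. So two vertices of a full cell $f$ have at most two common mates in $f$, since there is no $K_{3,3}$. Their numbers of mates in $f$ therefore add up to at most $g+2$. Hence at most one vertex of $f$ has more than $g/2+1$ mates in $f$. If $f$ owns such a vertex, it gives it up.

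Let $K(x)$ be the set of full cells which own $x$ at this point. If there are none, we attach a new dummy leaf to $x$ in the incidence graph, and let $K(x)$ consist of this leaf. We call the full cells and the dummies \emph{keepers}. We will process the keepers one at a time, and we write $K'(x)\subseteq K(x)$ for the keepers which have not yet given up $x$. A $3$-cell is \emph{open} as long as the sets $K'(x)$ of its three vertices have always been pairwise incomparable under inclusion. In its turn, a keeper gives up all its vertices which lie in open $3$-cells. Thus, for a vertex $x$ of an open $3$-cell, $K'(x)$ consists of one or two unprocessed keepers.

\begin{claim}\label{cl:euler}
The keepers can be ordered so that, at the turn of a keeper $u$, there are at most $11$ pairs $(\tau,x)$ in which $\tau$ is an open $3$-cell, $x\in\tau$ and $u\in K'(x)$.
\end{claim}

Suppose $n$ keepers are unprocessed and $t\geq1$ of the $3$-cells are open. Take these keepers and $3$-cells, together with the vertices of the latter. Join each such vertex $x$ to its open $3$-cells and to $K'(x)$. Contract each vertex with only one keeper into that keeper, and let $m$ be the number of vertices with two keepers. The resulting graph is planar. A parallel edge or a triangle in it would give two comparable sets in an open $3$-cell. So Euler's formula gives $3t+2m\leq2(n+m+t)-4$, and hence $t<2n$. The total number of pairs, over all unprocessed keepers, is at most $6t<12n$. So some keeper has at most $11$ pairs, and we process it next. This proves the claim, and shows that each full cell gives up at most $12$ vertices in all.

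Let $h(x)$ be the member of $K(x)$ which is processed last. If $h(x)$ gives up $x$, then $x$ was in an open $3$-cell at all earlier turns. Therefore $K'(x)$ is always $K(x)$, $\{h(x)\}$ or $\emptyset$. We now order the vertices. Those which end with two keepers come first. Among the rest, $x$ precedes $z$ whenever $h(x)$ is processed after $h(z)$. Ties are broken arbitrarily.

\begin{claim}\label{cl:target}
Every $3$-cell $\tau$ has two vertices $x$ and $z$ such that $x$ precedes $z$, every final keeper of $z$ belongs to $K(x)$, and either $h(z)\in K(x)$ or $\tau$ was open at the turn of $h(z)$.
\end{claim}

No $3$-cell is open at the end. Consider the first moment at which $\tau$ is not open, which may be the start. Suppose $K'(z)=\emptyset$ for some $z\in\tau$. Then $h(z)$ has just been processed, and before this turn $\tau$ was open with $K'(z)=\{h(z)\}$. For any other $x\in\tau$, the set $K'(x)$ then contained $h(x)$ but not $h(z)$. So $h(x)$ is processed later, and $x$ and $z$ are as required.

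Otherwise, $\tau$ has distinct vertices $y$ and $y'$ with $\emptyset\neq K'(y)\subseteq K'(y')$. In particular, $h(y)\in K(y')$. If $y'$ precedes $y$, take $x=y'$ and $z=y$. If $y$ precedes $y'$, there are two possibilities. If $y$ ends with two keepers, then $K(y)=K(y')$. If it does not, then neither does $y'$, and the order forces $h(y')=h(y)$. In both situations $x=y$ and $z=y'$ are as required. This proves the claim.

Fix such a pair in each $3$-cell, and call $x$ a \emph{target} of $z$. If $h(z)$ is a dummy, then $z$ has at most $11$ targets by Claim~\ref{cl:euler}, and at most two owners which are not full. If $h(z)$ is a full cell, then $z$ has at most $(g/2+1)+11$ targets, and at most one owner which is not full.

Now take a coloring as in the statement. The set owned by each light cell or root is rainbow. Go through the vertices in order. If $z$ has the same color as one of its targets, recolor it. Choose the new color to avoid the targets of $z$, and also the other vertices owned by any light cell or root which owns $z$. Since $R=46$ and $g\geq231$, the number of excluded colors is at most
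\[
\max\{11+2(R-1),\ g/2+12+(R-1)\}=g/2+57<(3g-1)/4=k.
\]
So a color is available.

At the end, every vertex differs in color from its targets, and hence every $3$-cell sees two colors. The sets owned by the light cells and the root are still rainbow. Let $z$ be a vertex which a full cell $f$ still owns. Either $z$ keeps its original color, or that color is the final color of a target $x$ of $z$. In the latter case $f\in K(x)$ by Claim~\ref{cl:target}, and so $x\in f$. Thus $f$ still sees all $k$ colors.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:main}. In case (iii), let the full cells give up the vertices specified by Lemma~\ref{lem:repair}. In both cases, every full cell then owns at least $g-\ell$ vertices. We check the hypotheses of Lemma~\ref{lem:color} for the cells other than the $3$-cells.

By~\eqref{eq:param}, a full cell has slack at least $\sigma-\ell\geq3\sigma/5>(k-1)/5$. A light cell or root has slack at least $k-R\geq2\sigma$. This gives (a). By Lemma~\ref{lem:dense}, every trio owns at least $2k$ vertices, which is (b) for three full cells. For any other three cells $f_1,f_2,f_3$, the slacks add up to at least $2\sigma+2(\sigma-\ell)\geq k$. So, if $f_i$ owns $b(f_i)$ vertices, the number of distinct vertices they own is at least
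\[
\frac12\sum_{i=1}^3 b(f_i)\geq\frac12\Bigl(k-3k+2\sum_{i=1}^3r(f_i)\Bigr)=\sum_{i=1}^3r(f_i)-k.
\]
Hence Lemma~\ref{lem:color} applies. In case (ii) its coloring is valid for $\mathcal S$, and in case (iii) Lemma~\ref{lem:repair} turns it into a valid one. So $\mathcal S$ is not a counterexample, and Theorem~\ref{thm:main} follows. \qed

\section{Concluding Remarks}

Our arguments do not determine $p(g)$ for $g=5$, for $g\equiv2\pmod4$ with $6\leq g\leq50$, or for $g\equiv3\pmod4$ with $7\leq g\leq227$. We conjecture that $p(g)=\lfloor(3g-1)/4\rfloor$ for these values too. We have not optimized the thresholds $54$ and $231$. The smallest cases seem to need another idea, since for $g\in\{5,6,7\}$ a full cell which owns $g-2$ vertices has no slack in Lemma~\ref{lem:color}.

The graph constructed for Theorem~\ref{thm:upper} is simple when $g\equiv1\pmod4$, but it has parallel edges when $4$ divides $g$. For multiples $g\geq8$ of $4$, the smallest polychromatic number of a simple plane graph with faces of size at least $g$ is either $3g/4-1$ or $3g/4$. The lower value comes from Theorem~\ref{thm:main}, and the upper value from the subdivided prism with its two triangles split by long paths. It would be interesting to know which is correct.

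\end{document}
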